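\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}

\title[A three-part correlation inequality]{A Three-part Correlation Inequality for Bases of Arbitrary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huh, Micha{\l}ek, Wang and Xiao proved a negative correlation inequality for the parts of a partition of a basis of a realizable matroid, and they conjecture that realizability is not needed. We prove their inequality for all matroids and all partitions into three parts one of which is a single element, and we determine when equality holds. Furthermore, we prove the corresponding inequality for several families of uniform covers of a basis, including all covers by sets with at most two elements. The general conjecture remains open.
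\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a matroid whose elements carry positive weights, and choose a basis at random with probability proportional to the product of the weights of its elements. We write $P(I)$ for the probability that this basis contains the set $I$. For graphic matroids, the theory of electrical networks shows that $P(\{i,j\})\leq P(\{i\})P(\{j\})$ for distinct elements $i,j$. Matroids that satisfy this for all weights are called \emph{Rayleigh} \cite{CW}, and they include all matroids with the half-plane property. Seymour and Welsh \cite{SW} found a binary matroid that is not Rayleigh; see \cite{HSW} for further examples and for bounds on the failure. Recently, Huh, Micha{\l}ek, Wang and Xiao \cite{HMWX} discovered a form of negative correlation that survives in these examples. If $M$ is realizable over some field and $B=I_1\sqcup\cdots\sqcup I_k$ is a partition of a basis, then
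\begin{equation}\label{eq:partition}
 P(B)\leq P(I_1)\cdots P(I_k).
\end{equation}
They deduce this from inequalities for intersection numbers of nef divisors, which are analogues of the projection inequalities of Loomis--Whitney \cite{LW} and Bollob\'as--Thomason \cite{BT}. Their proof needs a projective variety, and they conjecture that the result extends to arbitrary matroids \cite[\S6.1]{HMWX}. Note that almost all matroids are not realizable \cite{Nelson}.

Two extreme cases of \eqref{eq:partition} hold for every matroid by earlier work. For $k=2$ it follows from the multiple symmetric exchange property of Brylawski, Greene and Woodall \cite{Bry,Greene,Woodall}. When all parts are single elements, it follows from the log-concavity of the basis generating polynomial, and it is an instance of entropic independence \cite{AJKPV}. Neither argument applies to three parts of which two are large. Our main application is \eqref{eq:partition} for every matroid and every partition $B=I\sqcup J\sqcup\{e\}$, with no restriction on the sizes of $I$ and $J$. Equality holds only when the partition comes from a decomposition of $M$ as a direct sum (Corollary~\ref{cor:three}). In particular, this settles all partitions into three parts in rank at most five. More generally, Theorem~\ref{thm:main} treats every uniform cover of a basis that splits into partitions after one element has been removed. It implies the inequality for all covers by sets with at most two elements, in any rank. We do not prove the conjecture in full: for instance, we leave open the case of three parts that all have at least two elements.

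The proof is combinatorial. Its outline is that of the familiar Cauchy--Schwarz proof of the Loomis--Whitney inequality in three dimensions, which counts pairs of points in a common fiber of one projection. In Section~\ref{sec:heights} we use external activity \cite{Tutte,Crapo} to arrange the bases of $M$ in fibers over the bases of $M/e$. In Section~\ref{sec:exchange} we extend the exchange theorem of Greene and Magnanti \cite{GM} by allowing prescribed elements. This bounds all moments of the fiber sizes, coefficient by coefficient. The correlation inequalities are derived in Section~\ref{sec:corr}.

\section{Covers of a basis and related concepts}
Throughout, $M$ is a matroid of rank $r$ on the finite ground set $E$, with rank function $\rk$ and closure operator $\cl$, and $B$ is a fixed basis of $M$. We refer to \cite{Oxley} for matroid theory. We abbreviate $X\cup\{i\}$ and $X\setminus\{i\}$ by $X+i$ and $X-i$, and we let $x^X=\prod_{i\in X}x_i$. When we contract a set, we keep its elements as loops. Thus all matroids below have ground set $E$.

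\begin{Def}
For $S\subseteq B$ let $M_S=M/(B\setminus S)$. This matroid has rank $|S|$ and rank function
\[
 \rk_S(X)=\rk\bigl(X\cup(B\setminus S)\bigr)-|B\setminus S|.
\]
Its \emph{basis generating polynomial} is $h_S=\sum_Y x^Y$, where $Y$ runs over the bases of $M_S$.
\end{Def}

We have $M_B=M$ and $h_\emptyset=1$. For weights $x\in\RR^E_{>0}$ and $I\subseteq B$, the probability from the introduction is
\begin{equation}\label{eq:prob}
 P(I)=\frac{x^I\,h_{B\setminus I}(x)}{h_B(x)}.
\end{equation}

\begin{Def}
A family $S_1,\ldots,S_s$ of subsets of $B$ is an \emph{$m$-cover} if every element of $B$ lies in exactly $m$ of them. We say that it satisfies the \emph{cover inequality} if
\begin{equation}\label{eq:cover}
 h_B(x)^m\leq h_{S_1}(x)\cdots h_{S_s}(x)\qquad\text{for all }x\in\RR^E_{>0}.
\end{equation}
\end{Def}

\begin{rem}\label{rem:translate}
By \eqref{eq:prob}, the cover inequality is equivalent to
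\[
 P(B)^{s-m}\leq P(B\setminus S_1)\cdots P(B\setminus S_s).
\]
Hence \eqref{eq:partition} is the cover inequality for the $(k-1)$-cover $B\setminus I_1,\ldots,B\setminus I_k$.
\end{rem}

The only non-elementary result that we need is the matroid partition theorem.

\begin{thm}[Edmonds--Fulkerson \cite{EF}]\label{thm:EF}
Let $N_1,\ldots,N_p$ be matroids on $E$ with rank functions $\rho_1,\ldots,\rho_p$. A set $D\subseteq E$ can be written as $X_1\sqcup\cdots\sqcup X_p$, with $X_j$ independent in $N_j$, if and only if $\rho_1(X)+\cdots+\rho_p(X)\geq|X|$ for all $X\subseteq D$.
\end{thm}

Its hypothesis will be checked with the following standard form of submodularity.

\begin{lem}\label{lem:rank}
For $S,T\subseteq B$ and $X\subseteq X'\subseteq E$ we have
\[
 \rk_T(X)+\rk_S(X')\geq\rk_{T\cup S}(X)+\rk_{T\cap S}(X').
\]
\end{lem}

\begin{proof}
Consider the sets $X\cup(B\setminus T)$ and $X'\cup(B\setminus S)$. Their intersection contains $X\cup(B\setminus(T\cup S))$, and their union is $X'\cup(B\setminus(T\cap S))$. The claim follows because $\rk$ is submodular and monotone, and because $|T|+|S|=|T\cup S|+|T\cap S|$.
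\end{proof}

For real polynomials $f,g$ we write $f\preceq g$ if $g-f$ has nonnegative coefficients. The next statement is a reformulation of the exchange theorem of Greene and Magnanti \cite{GM}. Here and below, parts of a partition may be empty.

\begin{prop}\label{prop:GM}
If $S=S_1\sqcup\cdots\sqcup S_p\subseteq B$, then $h_S\preceq h_{S_1}\cdots h_{S_p}$.
\end{prop}

\begin{proof}
Let $D$ be a basis of $M_S$. Lemma~\ref{lem:rank} gives $\sum_j\rk_{S_j}(X)\geq\rk_S(X)=|X|$ for $X\subseteq D$. By Theorem~\ref{thm:EF} we can write $D=X_1\sqcup\cdots\sqcup X_p$ with $X_j$ independent in $M_{S_j}$. Since $|D|=\sum_j|S_j|$, every $X_j$ is a basis of $M_{S_j}$. Thus $x^D$ occurs in the product.
\end{proof}

\section{Heights over a contraction}\label{sec:heights}
In this section and the next we fix $e\in B$. Let $N=M_{B-e}=M/e$, and let
\[
 C=E\setminus\cl(B-e)
\]
be the fundamental cocircuit of $e$. Thus $C$ is the set of non-loops of the rank one matroid $M_{\{e\}}$. We choose a total order on $E$ in which every element of $C$ is smaller than every element outside $C$. For $X\subseteq E$ and $w\in E$ let $X_{>w}=\{i\in X:\,i>w\}$.

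A basis $D$ of $M$ has $r$ elements and spans $N$, which has rank $r-1$. Therefore $D$ contains a unique circuit $Z(D)$ of $N$. For $k\in D$, the set $D-k$ is a basis of $N$ if and only if $k\in Z(D)$. If $e\in D$, then $Z(D)=\{e\}$.

\begin{Def}
For a basis $A$ of $N$ let
\[
 L(A)=\{k\in E\setminus A:\ A+k\text{ is a basis of }M\text{ and }k=\min Z(A+k)\}.
\]
The \emph{height} over $A$ is the linear form $\ell_A=\sum_{k\in L(A)}x_k$. For an integer $n\geq0$, the \emph{$n$th moment polynomial} is
\[
 \mu_n=\sum_A x^A\,\ell_A^{\,n},
\]
where $A$ runs over the bases of $N$.
\end{Def}

The elements of $L(A)$ are those externally active elements for $A$ in $N$ that complete $A$ to a basis of $M$. We always have $e\in L(A)$.

\begin{lem}\label{lem:heights}
Let $A$ be a basis of $N$.
\begin{enumerate}
 \item We have $\mu_0=h_{B-e}$ and $\mu_1=h_B$.
 \item We have $L(A)\subseteq C$, with equality for $A=B-e$.
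 \item If $A\subseteq W\subseteq A\cup L(A)$, then $A=\{w\in W:\,w\notin\cl_N(W_{>w})\}$. In particular, $A$ is determined by $W$.
\end{enumerate}
\end{lem}

\begin{proof}
The first identity in (1) holds by definition. The map $(A,k)\mapsto A+k$ is a bijection from the pairs with $k\in L(A)$ to the bases of $M$: its inverse removes $\min Z(D)$ from a basis $D$. This gives the second identity.

For (2) let $D$ be a basis of $M$. The set $Z(D)$ is independent in $M$ and dependent in $M/e$, so $e\in\cl(Z(D))$. Since $e\notin\cl(B-e)$, the set $Z(D)$ is not contained in $\cl(B-e)$. Hence it meets $C$, and $\min Z(D)\in C$ by the choice of the order. This shows $L(A)\subseteq C$. If $k\in C$, then $B-e+k$ is a basis whose only element in $C$ is $k$. Therefore $k\in L(B-e)$.

For (3) note that every $k\in W\setminus A$ is the smallest element of a circuit of $N$ contained in $A+k$. Thus $k\in\cl_N(A_{>k})$. It follows that $\cl_N(W_{>w})=\cl_N(A_{>w})$ for all $w\in W$. This closure contains $w$ if $w\notin A$. It does not contain $w$ if $w\in A$, because $A$ is independent in $N$.
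\end{proof}

\begin{ex}\label{ex:K4}
Let $M=M(K_4)$ and let $B=\{a,b,e\}$ be the star of a vertex. Label the other edges so that $\{a,b,p\}$, $\{a,e,q\}$, $\{b,e,s\}$ and $\{p,q,s\}$ are the triangles. Then $C=\{e,q,s\}$, and for the order $e<q<s<a<b<p$ we obtain the following table.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
A&ab&ap&bp&as&bq&qs&pq&ps\\
\hline
L(A)&eqs&eqs&eqs&eq&es&e&e&e\\
\hline
\end{array}
\]
At the all-ones vector we get $\mu_0=8$, $\mu_1=16$ and $\mu_2=38$.
\end{ex}

\section{Basis exchange with prescribed elements}\label{sec:exchange}
Let $S_1,\ldots,S_p\subseteq B$ be sets such that
\begin{equation}\label{eq:setting}
 B-e=(S_1-e)\sqcup\cdots\sqcup(S_p-e).
\end{equation}
We number them so that $e\in S_j$ if and only if $j\leq n$. For $n\geq1$ the ranks of the matroids $M_{S_j}$ add up to $r+n-1$. Thus $n-1$ elements must be added to a basis of $M$ before it can be split into bases of these matroids. We show that these elements can be chosen freely in $C$, and that we can also choose which of the first $n$ matroids receive them.

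\begin{prop}\label{prop:exchange}
Let $n\geq1$, let $j_0\in[n]$ and let $J=[n]-j_0$. For every $j\in J$ let $c_j\in C$ be given; these elements need not be distinct. Then every basis $D$ of $M$ has a partition $D=X_1\sqcup\cdots\sqcup X_p$ such that:
\begin{enumerate}
 \item for $j\in J$ we have $c_j\notin X_j$, and $X_j+c_j$ is a basis of $M_{S_j}$;
 \item for $j\notin J$ the set $X_j$ is a basis of $M_{S_j}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $j\in J$ we have $B\setminus S_j\subseteq B-e$, so $c_j$ is not a loop of $M_{S_j}$. Let $N_j=M_{S_j}/c_j$ for $j\in J$, and let $N_j=M_{S_j}$ otherwise. The rank function $\rho_j$ of $N_j$ is given by $\rho_j(X)=\rk_{S_j}(X+c_j)-1$ in the first case and by $\rho_j(X)=\rk_{S_j}(X)$ in the second case.

Let $X\subseteq D$. Suppose that $T$ is the union of a subfamily of $S_1,\ldots,S_p$ that includes the index $j_0$, and that $j$ is an index outside this subfamily. If $j\in J$, then $T\cap S_j=\{e\}$ and $\rk_{\{e\}}(X+c_j)=1$. Lemma~\ref{lem:rank} with $X'=X+c_j$ therefore gives
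\begin{equation}\label{eq:step}
 \rk_T(X)+\rho_j(X)\geq\rk_{T\cup S_j}(X).
\end{equation}
If $j\notin J$, then \eqref{eq:step} follows from the same lemma with $X'=X$. Starting from $T=S_{j_0}$ and adding the other sets one at a time, we obtain
\[
 \rho_1(X)+\cdots+\rho_p(X)\geq\rk_B(X)=|X|.
\]
By Theorem~\ref{thm:EF} there is a partition $D=X_1\sqcup\cdots\sqcup X_p$ with $X_j$ independent in $N_j$. The ranks of the $N_j$ add up to $(r+n-1)-(n-1)=|D|$, so every $X_j$ is a basis of $N_j$. Since $c_j$ is a loop of $N_j$ for $j\in J$, this proves both claims.
\end{proof}

\begin{thm}\label{thm:moments}
Let $S_1,\ldots,S_p\subseteq B$ satisfy \eqref{eq:setting}, and suppose that exactly $n$ of these sets contain $e$. Then
\[
 \mu_n\preceq h_{S_1}\cdots h_{S_p}.
\]
\end{thm}

\begin{proof}
For $n=0$ this is Proposition~\ref{prop:GM}, so let $n\geq1$. The polynomial $\mu_n$ is the sum of the monomials $x^Ax_{k_1}\cdots x_{k_n}$ over all tuples $(A,k_1,\ldots,k_n)$, where $A$ is a basis of $N$ and $k_1,\ldots,k_n\in L(A)$. We construct an injection from these tuples to the tuples $(Y_1,\ldots,Y_p)$ of bases of $M_{S_1},\ldots,M_{S_p}$ that preserves the monomial.

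Let $k=\min\{k_1,\ldots,k_n\}$, and let $j_0$ be the first index with $k_{j_0}=k$. The set $D=A+k$ is a basis of $M$, and all $k_j$ lie in $C$ by Lemma~\ref{lem:heights}(2). We apply Proposition~\ref{prop:exchange} with $c_j=k_j$ for $j\in J=[n]-j_0$ and fix one partition $D=X_1\sqcup\cdots\sqcup X_p$ as stated there. Let $Y_j=X_j+k_j$ for $j\in J$ and $Y_j=X_j$ otherwise. Then $Y_j$ is a basis of $M_{S_j}$, and
\[
 x^{Y_1}\cdots x^{Y_p}=x^D\prod_{j\in J}x_{k_j}=x^Ax_{k_1}\cdots x_{k_n}.
\]

It remains to recover the original tuple from $(Y_1,\ldots,Y_p)$. The union $W=Y_1\cup\cdots\cup Y_p$ equals $A\cup\{k_1,\ldots,k_n\}$. By Lemma~\ref{lem:heights}(3) it determines $A$. Hence it also determines $k=\min(W\setminus A)$ and $D=A+k$. Finally, for $j\leq n$ we have
\[
 Y_j\setminus D=\begin{cases}\{k_j\}&\text{if }k_j\neq k,\\ \emptyset&\text{if }k_j=k.\end{cases}
\]
This determines $k_1,\ldots,k_n$.
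\end{proof}

\section{Correlation inequalities}\label{sec:corr}

\begin{Def}
An $m$-cover $S_1,\ldots,S_s$ of $B$ \emph{splits away from} $e\in B$ if there is a partition $[s]=G_1\sqcup\cdots\sqcup G_m$ such that, for every $l\in[m]$, the sets $S_j-e$ with $j\in G_l$ form a partition of $B-e$.
\end{Def}

No condition is imposed on how the sets containing $e$ are distributed among the groups $G_l$. If each group has exactly one of them, then the cover is a union of partitions of $B$, and the cover inequality follows from Proposition~\ref{prop:GM}. The moment polynomials take care of all other distributions.

\begin{thm}\label{thm:main}
Let $M$ be any matroid and $B$ a basis of $M$. Every $m$-cover of $B$ that splits away from some element satisfies the cover inequality.
\end{thm}

\begin{proof}
Suppose that the cover splits away from $e$. Let $n_l$ be the number of $j\in G_l$ with $e\in S_j$, so that $n_1+\cdots+n_m=m$. We evaluate all polynomials at a fixed $x\in\RR^E_{>0}$. The numbers $x^A/\mu_0$ form a probability distribution on the bases of $N$. For every integer $n\geq0$ the function $t\mapsto t^n$ is convex on $\RR_{>0}$, so Jensen's inequality gives $\mu_n\geq\mu_0(\mu_1/\mu_0)^n$. Applying Theorem~\ref{thm:moments} to each group, we get
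\[
 \prod_{j=1}^s h_{S_j}\geq\prod_{l=1}^m\mu_{n_l}\geq\mu_0^m\left(\frac{\mu_1}{\mu_0}\right)^{n_1+\cdots+n_m}=\mu_1^m=h_B^m.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:three}
Let $M$ be any matroid with positive weights, and let $B=I\sqcup J\sqcup\{e\}$ be a basis. Then
\[
 P(B)\leq P(I)\,P(J)\,P(\{e\}).
\]
Equality holds if and only if $M$ is a direct sum of three matroids that have the bases $I$, $J$ and $\{e\}$, respectively.
\end{cor}

\begin{proof}
The sets $I+e$, $J+e$ and $B-e$ form a $2$-cover that splits away from $e$. Thus the inequality follows from Theorem~\ref{thm:main} and Remark~\ref{rem:translate}. Explicitly, it is the chain
\begin{equation}\label{eq:chain}
 h_B^2=\mu_1^2\leq\mu_0\,\mu_2\leq h_{B-e}\,h_{I+e}\,h_{J+e}.
\end{equation}
If $M$ is a direct sum as stated, then the three events are independent and equality holds.

Conversely, assume that equality holds throughout \eqref{eq:chain} at some $x\in\RR^E_{>0}$. Equality in the first step means that $\ell_A(x)$ does not depend on $A$. Equality in the second step, together with Theorem~\ref{thm:moments}, means that $\mu_2=h_{I+e}h_{J+e}$ as polynomials. Let $f\in E\setminus B$ and let $Z$ be its fundamental circuit with respect to $B$.

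Suppose that $Z$ contains $e$ and some $a\in B-e$. Then $f\in C$, and $A=B-e-a+f$ is a basis of $N$. By Lemma~\ref{lem:heights}(2) we have $L(A)\subseteq C-f$ and $L(B-e)=C$. Hence $\ell_A(x)<\ell_{B-e}(x)$, a contradiction.

Suppose that $Z$ contains some $a\in I$ and some $b\in J$. Then $I-a+f+e$ is a basis of $M_{I+e}$ and $J-b+f+e$ is a basis of $M_{J+e}$. Thus $h_{I+e}h_{J+e}$ has a monomial divisible by $x_e^2x_f^2$. But every monomial of $\mu_2$ has the form $x^Ax_kx_{k'}$ with $k,k'\notin A$, so at most one variable occurs squared in it. This is again a contradiction.

Therefore every element of $E$ lies in the closure of one of the sets $I$, $J$ and $\{e\}$. We obtain a partition of $E$ into three sets that contain $I$, $J$ and $\{e\}$ and have ranks $|I|$, $|J|$ and $1$. These ranks add up to $r$, so $M$ is the direct sum of the three restrictions.
\end{proof}

In Example~\ref{ex:K4}, with $I=\{a\}$ and $J=\{b\}$, the chain \eqref{eq:chain} reads $16^2\leq8\cdot38\leq8^3$.

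\begin{cor}
Inequality \eqref{eq:partition} holds for every partition of a basis into three parts in every matroid of rank at most five.
\end{cor}

\begin{proof}
One of the parts has at most one element. If it has exactly one, apply Corollary~\ref{cor:three}. If it is empty, apply Proposition~\ref{prop:GM} and Remark~\ref{rem:translate}.
\end{proof}

\begin{ex}
Let $B=I_1\sqcup\cdots\sqcup I_k\sqcup\{e\}$. The sets $I_1+e,\ldots,I_k+e$ together with $k-1$ copies of $B-e$ form a $k$-cover that splits away from $e$. Thus every matroid satisfies
\[
 h_B^k\leq h_{B-e}^{k-1}\,h_{I_1+e}\cdots h_{I_k+e}
\]
on the positive orthant.
\end{ex}

\begin{ex}\label{ex:cycle}
Let $B=\{v_0,\ldots,v_{2t}\}$ with $t\geq1$, and consider the $2$-cover by the pairs $\{v_i,v_{i+1}\}$, with indices modulo $2t+1$. After removing $v_0$, the pairs with $i\in\{0,2,\ldots,2t\}$ form a partition of $B-v_0$, and so do the pairs with $i\in\{1,3,\ldots,2t-1\}$. Hence this cover satisfies the cover inequality.
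\end{ex}

\begin{cor}\label{cor:pairs}
In every matroid, every $m$-cover of a basis by sets with at most two elements satisfies the cover inequality.
\end{cor}

\begin{proof}
Let $Q$ be the polytope of nonnegative vectors $(\lambda_S)$, indexed by the subsets $S\subseteq B$ with one or two elements, such that $\sum_{S\ni i}\lambda_S=1$ for all $i\in B$. Since $h_\emptyset=1$, it suffices to show that
\begin{equation}\label{eq:fractional}
 \log h_B(x)\leq\sum_S\lambda_S\log h_S(x)
\end{equation}
for all $\lambda\in Q$. By linearity we may assume that $\lambda$ is a vertex of $Q$.

We recall the standard description of these vertices. The indicator vectors of the sets in the support of $\lambda$ are linearly independent. Consider a connected component of this support, and let $V\subseteq B$ be the union of its sets. The component has at most $|V|$ sets. If some element of $V$ lies in only one set $S$, then $\lambda_S=1$ and the component consists of $S=V$. Otherwise, counting incidences shows that the component is a cycle of pairs. This cycle is odd by linear independence, and all its pairs have $\lambda_S=\frac12$.

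In both cases we have $\log h_V(x)\leq\sum_{S\subseteq V}\lambda_S\log h_S(x)$. This is trivial in the first case. In the second case it is Example~\ref{ex:cycle} applied to the matroid $M_V$ with its basis $V$, since $(M_V)_S=M_S$ for $S\subseteq V$. The sets $V$ partition $B$, so Proposition~\ref{prop:GM} gives $h_B(x)\leq\prod_Vh_V(x)$. This proves \eqref{eq:fractional}.
\end{proof}

\begin{rem}
Let us indicate why the argument does not cover a partition $B=I\sqcup J\sqcup K$ with $t=|K|\geq2$. Two bases of $M$ that contain a common basis $A$ of $M/K$ can have $2t$ elements outside $A$, and these can be distributed between the two bases in up to $\binom{2t}{t}$ ways. An exchange as in Proposition~\ref{prop:exchange} controls the positions of only $t$ elements, which distinguishes at most $2^t$ distributions. The two numbers agree for $t=1$, but $\binom{2t}{t}>2^t$ for $t\geq2$.
\end{rem}

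\end{document}
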